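# Semi-invariants of Symmetric Quivers of Any Type and in Any Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quiver $Q$ with an arrow-reversing involution $\sigma$ has spaces of orthogonal and symplectic representations, on which products of classical groups act. We prove that their rings of semi-invariants are spanned by Pfaffians, for every $Q$ and in every characteristic. If $Q$ has no oriented cycles, we show that almost split sequences determine which Pfaffians $pf^V$ must be added to the determinants $c^V$. This proves Aragona's conjectures. In characteristic 2 one may use quadratic forms instead of symmetric bilinear forms, and then Pfaffians do not suffice. For quadratic forms we prove the first fundamental theorem for the orthogonal and special orthogonal groups over every commutative ring: the invariants constructed by Domokos and Frenkel complete the quadratic invariants to a generating set.

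## Introduction

Symmetric quivers, introduced in [DW2], play for the orthogonal and symplectic groups the role that quivers play for the general linear group. For an ordinary quiver without oriented cycles, the semi-invariants are spanned by the determinants $c^V$ ([DW1], [DZ], [SV]).

Let $(Q,\sigma)$ be a symmetric quiver and $\beta$ a symmetric dimension vector. Denote by $OSI(Q,\beta)$ and $SpSI(Q,\beta)$ the rings of semi-invariants of orthogonal and of symplectic representations. Aragona [A] described these rings by determinants $c^V$ and Pfaffians $pf^V$ for finite and tame type. He conjectured the same description for every $Q$ without oriented cycles [A, Conjectures 1.2.1 and 1.2.2].

We work over an algebraically closed field $\mathbb K$ of arbitrary characteristic, and groups are understood as group schemes. To an alternating matrix $M$ over the path algebra we attach a semi-invariant $pf_M$ (section 1.2).

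**Theorem 1.** *Let $(Q,\sigma)$ be any symmetric quiver, with oriented cycles allowed. Then $OSI(Q,\beta)$ and $SpSI(Q,\beta)$ are spanned by the Pfaffians $pf_M$, where the entries of $M$ are linear combinations of trivial paths and arrows.*

A version over every commutative ring is theorem 1.3. Let $\tau$ be the Auslander–Reiten translation and $\nabla$ the duality functor.

**Theorem 2.** *Suppose that $Q$ has no oriented cycles. The ring $SpSI(Q,\beta)$ (respectively $OSI(Q,\beta)$) is generated by the following semi-invariants, where $V$ is indecomposable and $\langle\underline{\dim}\,V,\beta\rangle=0$:*

*(i) the determinants $c^V$;*

*(ii) the polynomials $pf^V=\sqrt{c^V}$, where $\tau V\cong\nabla V$ and the middle term $Z$ of the almost split sequence $0\to\nabla V\to Z\to V\to0$ is not symplectic (respectively not orthogonal).*

*If $\operatorname{char}\mathbb K\ne2$, then $Z$ is either orthogonal or symplectic, and never both. So Aragona's conjectures hold.*

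In characteristic 2 there is a second notion of orthogonal group, defined by a quadratic form. Here even the invariants of several vectors were not known. Let $n\ge2$ and $L=\mathbb Z^n$, and put
$$q=x_1y_1+\dots+x_ly_l\quad(n=2l),\qquad q=x_1y_1+\dots+x_ly_l+z^2\quad(n=2l+1).$$
Let $b$ be the polar form of $q$, and let $v_1,\dots,v_m$ be vector variables. For $I=\{i_1<\dots<i_r\}$, let $tr_I$ be the trace of the Clifford product $v_{i_1}\cdots v_{i_r}$ on the spinor module. For $n$ odd put $t_I=tr_I$. For $n$ even let $t_I$ be the trace on a half-spinor module, taken to be zero if $r$ is odd.

**Theorem 3.** *Let $R$ be a commutative ring. As modules over the subalgebra generated by the $q(v_i)$ and the $b(v_i,v_j)$,*

*(i) $R[L^m]^{SO(q)}$ is generated by $1$ and the $t_I$ with $|I|\ge n$;*

*(ii) $R[L^m]^{O(q)}$ is generated by $1$ and the $tr_I$ with $|I|>n$ even.*

The closest earlier result to theorems 1 and 2 is due to Sam [Sa, Theorem 2.4]. For $Q$ without oriented cycles and $\operatorname{char}\mathbb K\neq2$, he proved that the semi-invariants are spanned by those square roots of the $c^V$ which are polynomials. He noted that he knew no general criterion for such a root to exist. Lopatin [Lo] found generators of a different form and allowed oriented cycles, but excluded characteristic 2 whenever an orthogonal group occurs. Theorem 1 removes the restrictions of both results. Theorem 2 adds the description by almost split sequences, which [A] gives for finite and tame type.

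The invariants of theorem 3 were constructed, by other formulas, by Domokos and Frenkel [DF2]. Whether they generate was left open; see [Do, Section 7]. The vector invariants in characteristic 2 were known for $m\le n$ and in dimensions $n\le4$ ([DF1], [Do]).

Theorem 3 gives the semi-invariants for quadratic forms when $Q$ has no oriented cycles and $\beta\le1$ outside the $\sigma$-fixed vertices (corollary 4.4). We do not determine them for general $\beta$ in characteristic 2.

The proofs use good filtrations, following the method of Donkin [Dk]. For theorem 1 we lift semi-invariants to an exterior algebra, whose invariants are spanned by decomposable elements. For theorem 2 we compare two representations of the same dimension by a parity argument. For theorem 3 we use that the generic Clifford algebra has a good filtration, and we prove a vanishing lemma on a Grassmannian.

Section 1 contains the definitions and two further statements. Sections 2, 3 and 4 prove theorems 1, 2 and 3. The appendix collects the facts on representations of $GL$ that we use.

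## 1. Main results

### 1.1 Symmetric quivers

A symmetric quiver is a finite quiver $Q$ with an involution $\sigma$ of its vertices and of its arrows such that $t\sigma(a)=\sigma(ha)$. Let $Q_0^\sigma$ be the set of fixed vertices, and let $Q_0^+$ contain one vertex from each remaining orbit.

Representations are left modules over the path algebra $A$, where $e_yAe_x$ is spanned by the paths from $x$ to $y$. The algebra $A$ has the anti-involution $e_x^*=e_{\sigma x}$, $a^*=-\sigma(a)$. The dual $\nabla W$ is the dual vector space with the action $(c\phi)(w)=\phi(c^*w)$.

**Definition 1.1.** Let $\varepsilon=\pm1$. An *$\varepsilon$-form* on $W$ is a bilinear form such that
$$\langle cw,w'\rangle=\langle w,c^*w'\rangle\quad(c\in A),\qquad\langle w,w'\rangle=\varepsilon\langle w',w\rangle .$$
For $\varepsilon=-1$ we also require $\langle w,w\rangle=0$. For $\varepsilon=1$ we also require $\langle w,aw\rangle=0$ for every fixed arrow $a$. We call $W$ *orthogonal* ($\varepsilon=1$) or *symplectic* ($\varepsilon=-1$) if it admits a nondegenerate $\varepsilon$-form.

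The two additional requirements are automatic in characteristic different from 2. For every $V$, the module $V\oplus\nabla V$ has the nondegenerate $\varepsilon$-form $\phi(v')+\varepsilon\phi'(v)$.

Let $\beta=\beta\circ\sigma$, with $\beta$ even on $Q_0^\sigma$ if $\varepsilon=-1$. Fix spaces $W(x)$ of dimension $\beta(x)$, with $W(\sigma x)=W(x)^*$ for $x\in Q_0^+$. At a fixed vertex take the standard dot product if $\varepsilon=1$, and the standard symplectic form if $\varepsilon=-1$. Let $X$ be the space of representations for which the resulting form is an $\varepsilon$-form.

A point of $X$ is given by one bilinear form
$$\xi_a(w,w')=\langle w,aw'\rangle\quad\text{on }W(\sigma ha)\times W(ta)$$
for each orbit of arrows. This form is arbitrary if $\sigma a\ne a$. If $\sigma a=a$, it is alternating for $\varepsilon=1$ and symmetric for $\varepsilon=-1$.

Let $SG$ be the product of the groups $SL(W(x))$, $x\in Q_0^+$, and, at the fixed vertices, of the groups $\{g: g^tg=1,\ \det g=1\}$ for $\varepsilon=1$ or $Sp(W(x))$ for $\varepsilon=-1$. The ring $\mathbb K[X]^{SG}$ is $OSI(Q,\beta)$ for $\varepsilon=1$ and $SpSI(Q,\beta)$ for $\varepsilon=-1$. Both $X$ and $SG$ are defined over $\mathbb Z$. Regarding $SG$ as a scheme matters only for $\varepsilon=1$ in characteristic 2.

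### 1.2 Pfaffians

For lists of vertices $\mathbf y$ and $\mathbf x$, let $Mat(\mathbf y,\mathbf x)$ be the space of matrices with $m_{ij}\in e_{y_i}Ae_{x_j}$. Such a matrix defines a map $M(W):\bigoplus W(x_j)\to\bigoplus W(y_i)$. Put $M^*=(m_{ji}^*)$.

The space $\mathcal A_\varepsilon(\mathbf x)\subset Mat(\sigma\mathbf x,\mathbf x)$ of *$\varepsilon$-alternating* matrices is spanned by

- the matrices $N-\varepsilon N^*$, and
- the matrices whose only nonzero entry is a diagonal entry equal to a path $p$ with $p^*=-\varepsilon p$ in the path algebra over $\mathbb Z$.

In characteristic different from 2, this is just the condition $M^*=-\varepsilon M$.

**Lemma 1.2.** *Let $M\in\mathcal A_\varepsilon(\mathbf x)$.*

*(i) If $g\in Mat(\mathbf x,\mathbf x')$, then $g^*Mg\in\mathcal A_\varepsilon(\mathbf x')$.*

*(ii) If $W$ has an $\varepsilon$-form, then $\omega_M(w,w')=\sum\langle w_i,m_{ij}w'_j\rangle$ is an alternating form on $\bigoplus W(x_i)$.*

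*Proof.* For $M=N-\varepsilon N^*$, part (i) is clear, and part (ii) follows from $\omega_{N^*}(w,w')=\varepsilon\,\omega_N(w',w)$.

Now let $M$ be given by a path $p$. For (i), expand $g$ into matrices with a single path as entry. The square terms of $g^*Mg$ are of the second kind, and the mixed terms pair off into matrices of the first kind. For (ii), write $p=\pm u^*cu$, where $c$ is a trivial path at a fixed vertex if $\varepsilon=-1$ and a fixed arrow if $\varepsilon=1$. Then $\langle w,pw\rangle=\pm\langle uw,cuw\rangle=0$. $\square$

We set $pf_M(W)=\operatorname{Pf}(\omega_M)$, which is zero if $\sum\beta(x_i)$ is odd. This function is $SG$-invariant, since $SG$ preserves the form and has determinant 1 at each vertex.

The *generic linear matrix* of type $\mathbf x$ is $\sum z_kM_k$. Here the $z_k$ are indeterminates, and the $M_k$ form a $\mathbb Z$-basis of the integral $\varepsilon$-alternating matrices involving only paths of length at most 1.

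### 1.3 The main results

We prove theorem 1 together with its integral form.

**Theorem 1.3.** *For every commutative ring $R$, the $R$-module $R[X]^{SG}$ is spanned by the coefficients, with respect to the $z_k$, of the Pfaffians of the generic linear matrices. Moreover $R[X]^{SG}=R\otimes\mathbb Z[X]^{SG}$.*

Put $P_{\mathbf x}=\bigoplus Ae_{x_i}$. Right multiplication by $M\in Mat(\mathbf y,\mathbf x)$ is a map $P_{\mathbf y}\to P_{\mathbf x}$. If it is injective with cokernel $V$, then $\operatorname{Hom}_A(V,W)=\ker M(W)$. If also $\langle\underline{\dim}\,V,\beta\rangle=0$, then $c^V(W)=\det M(W)$ up to a nonzero scalar. Hence an $\varepsilon$-alternating presentation $M$ of $V$ gives a square root $pf^V=pf_M$ of $c^V$.

**Theorem 1.4.** *Let $Q$ have no oriented cycles, and let $V$ be indecomposable with $\tau V\cong\nabla V$. Let $Z$ be the middle term of the almost split sequence ending in $V$. For each $\varepsilon$, exactly one of the following holds:*

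*(a) $V$ has an $\varepsilon$-alternating minimal projective presentation;*

*(b) $Z$ admits a nondegenerate $\varepsilon$-form.*

*If $\operatorname{char}\mathbb K\ne2$, then (a) holds for exactly one value of $\varepsilon$.*

## 2. Semi-invariants of symmetric quivers of any type

### 2.1 Products of special linear groups

Let $G=\prod SL(U_i)$. We call the $U_i$ and the $U_i^*$ *basic spaces*. Let $X'=\bigoplus X_a$, where each $X_a$ is one of the following, for basic spaces $U$ and $U'$:

- the space of all bilinear forms on $U\times U'$;
- the space of symmetric bilinear forms on $U$;
- the space of alternating forms on $U$.

A *block form* is a family $\omega(\xi)$, $\xi=(\xi_a)\in X'$, of alternating forms on a direct sum of copies of basic spaces, subject to two conditions. Each off-diagonal block is a fixed linear combination of the $\xi_a$, their transposes and the canonical pairings. Each diagonal block is a fixed linear combination of the $\xi_a$ of the third kind and of forms $\xi_a-\xi_a^t$.

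**Proposition 2.1.** *The ring $\mathbb K[X']^G$ is spanned by Pfaffians of block forms.*

For the proof we need a case of skew Howe duality. For a space $F$, write $vol(F)$ for a generator of its top exterior power.

**Lemma 2.2.** *The space $\Lambda(U\otimes C)^{SL(U)}$ is spanned by the elements $vol(U\otimes D)$, where $D$ runs over the subspaces of $C$.*

*Proof.* Let $k=\dim U$. Invariants occur only in degrees $kd$. The module $\Lambda(U\otimes C)$ is good, so its invariants of degree $kd$ have the same dimension as in characteristic zero (A.1). By the skew Cauchy formula this dimension is $\dim S_{(k^d)}C$.

A basis of $U$ identifies $vol(U\otimes D)$, for $\dim D=d$, with $vol(D)^{\otimes k}\in(\Lambda^dC)^{\otimes k}$. The span of these tensors is dual to the degree $k$ part of the Plücker coordinate ring of the Grassmannian. That part also has dimension $\dim S_{(k^d)}C$. $\square$

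*Proof of proposition 2.1.* For an alternating form $\omega$ on $E$, define a linear map $\operatorname{Pf}_\omega:\Lambda E\to\mathbb K$ by $u_1\wedge\dots\wedge u_r\mapsto\operatorname{Pf}(\omega(u_i,u_j))$. It suffices to treat invariants of a fixed multidegree $(d_a)$. Choose $N\ge\max d_a$.

*Step 1: lifting to an exterior algebra.* If $X_a$ is of the third kind, let $E_a=U^N$, with $N$ orthogonal copies of the form $\xi_a$. Otherwise let $E_a=(U\oplus U')^N$, where $U'=U$ for the second kind, with $N$ orthogonal copies of
$$\begin{pmatrix}0&\xi_a\\-\xi_a^t&0\end{pmatrix}.$$
Call the resulting form $\omega_a(\xi_a)$. We obtain a map
$$\Phi_a:\Lambda^{2d_a}E_a\to\mathbb K[X_a]_{d_a},\qquad\Phi_a(\zeta)(\xi_a)=\operatorname{Pf}_{\omega_a(\xi_a)}(\zeta).$$
It is equivariant for $GL(U)\times GL(U')$, acting independently, for the first kind, and for $GL(U)$ otherwise. Both sides are good.

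By A.2, a highest weight vector of the target is a multiple of a product of at most $N$ leading principal minors or Pfaffians. Each factor is the image, up to sign, of a highest weight vector $u_1\wedge\dots\wedge u_j\wedge u'_1\wedge\dots\wedge u'_j$ or $u_1\wedge\dots\wedge u_{2j}$. We place these vectors in different copies and take their wedge product. This shows that $\Phi_a$ is surjective on highest weight vectors. By lemma A.3, it is surjective with good kernel.

By A.1, the tensor product of the $\Phi_a$ has a kernel which is good for $G$, so it is surjective on $G$-invariants. Put $E=\bigoplus E_a$ and $\omega=\bigoplus\omega_a$. We have shown that each invariant of multidegree $(d_a)$ equals $\operatorname{Pf}_\omega(\zeta)$ for some $\zeta\in(\Lambda E)^G$.

*Step 2: removing the dual spaces.* Write $E=E^+\oplus E^-$, where $E^+$ is a sum of copies of the $U_i$ and $E^-$ is a sum of copies of the $U_i^*$. Put $F=(E^-)^*$. On $E\oplus F$, let $\tilde\omega$ be the sum of $\omega$ and the canonical alternating form of $E^-\oplus F$.

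Let $\Omega=vol(E^-)$. For homogeneous $\alpha\in\Lambda E^+$ and $\phi\in\Lambda F$, expansion along the rows belonging to $F$ gives
$$\operatorname{Pf}_{\tilde\omega}(\alpha\wedge\phi\wedge\Omega)=\pm\operatorname{Pf}_\omega(\alpha\wedge\iota_\phi\Omega),$$
where $\iota$ is contraction and the sign depends only on the degrees. The map $\alpha\wedge\phi\mapsto\pm\alpha\wedge\iota_\phi\Omega$ is a $G$-isomorphism $\Lambda(E^+\oplus F)\to\Lambda E$. So our invariant equals $\operatorname{Pf}_{\tilde\omega}(\zeta'\wedge\Omega)$ for some $\zeta'\in\Lambda(E^+\oplus F)^G$.

*Step 3: conclusion.* We have $E^+\oplus F=\bigoplus U_i\otimes C_i$ for some multiplicity spaces $C_i$. By lemma 2.2, $\zeta'$ is a linear combination of elements $vol(\bigoplus U_i\otimes D_i)$. Each of these contributes the Pfaffian of the restriction of $\tilde\omega$ to $\bigoplus(U_i\otimes D_i)\oplus E^-$. After choosing bases of the $D_i$, this restriction is a block form. $\square$

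### 2.2 End of the proof of theorems 1 and 1.3

As in [Lo], we replace a classical group by a special linear group together with a variable form.

**Lemma 2.3.** *Let $b_0$ be the standard dot product or symplectic form on $U$, and let $Y$ be the space of symmetric, respectively alternating, forms. Let $H\subset GL(U)$ be the stabilizer scheme of $b_0$, and let $N$ be a finite dimensional $GL(U)$-module. Every $f\in N^{H\cap SL(U)}$ is the value at $b_0$ of an $SL(U)$-equivariant polynomial map $Y\to N$.*

*Proof.* The determinant embeds $H/(H\cap SL(U))$ in $\mu_2$. So we may assume that $H$ acts on $f$ by $\det^j$. Then $g\mapsto\det(g)^{-j}gf$ descends to $GL(U)/H$, which is the orbit of $b_0$.

This orbit is the set $Y^\circ$ of all nondegenerate forms, with one exception. For symmetric forms in characteristic 2 with $\dim U$ even, the alternating forms must be removed, and they have codimension $\dim U\ge2$. In every case our map therefore extends to $Y^\circ$. Multiplying it by a power of the discriminant, normalized to be 1 at $b_0$, makes it polynomial on $Y$. $\square$

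Apply the lemma at each fixed vertex in turn. Each time, take for $N$ a graded piece of the invariants of the other factors of the group. It follows that every element of $\mathbb K[X]^{SG}$ is obtained from an element of
$$\mathbb K\Big[X\times\prod_{x\in Q_0^\sigma}Y_x\Big]^G,\qquad G=\prod_{x\in Q_0^+\cup Q_0^\sigma}SL(W(x)),$$
by substituting the standard forms. Proposition 2.1 applies to this ring.

After the substitution, identify $W(x)^*$ with $W(x)$ at each fixed vertex. The standard forms and the canonical pairings then correspond to trivial paths. The forms $\xi_a$ and $\xi_a^t$ correspond to $a$ and $\varepsilon a^*$. So a block form becomes $\omega_M$, where the entries of $M$ involve only paths of length at most 1. Its diagonal entries are combinations of elements $a-\varepsilon a^*$, of fixed arrows if $\varepsilon=1$, and of trivial paths at fixed vertices if $\varepsilon=-1$. Hence $M\in\mathcal A_\varepsilon$, which proves theorem 1.

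Theorem 1.3 follows from lemma A.5 once we know that $SG$ is flat over $\mathbb Z$. Only the orthogonal factors need an argument. The morphism $g\mapsto g^tg$ from $GL_k$ to the symmetric matrices is a map of regular schemes whose nonempty fibres have dimension $k(k-1)/2$. So it is flat, and $O_k=\{g^tg=1\}$ is flat over $\mathbb Z$. The map $\det:O_k\to\mu_2$ has a section, so $O_k\cong SO_k\times\mu_2$ as a scheme. Hence $SO_k$ is flat too. $\square$

## 3. Semi-invariants of symmetric quivers without oriented cycles

In this section $A$ is finite dimensional and hereditary. We use the standard facts of Auslander–Reiten theory from [ARS].

Let $M$ be a minimal presentation of an indecomposable nonprojective module $V$. Then $M^*$ is a minimal presentation of an indecomposable module $V^\dagger$, namely the transpose of $V$ twisted by $*$. Thus $\tau V=\nabla V^\dagger$, and $\tau V\cong\nabla V$ if and only if $V^\dagger\cong V$.

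### 3.1 Proof of theorem 1.4

*Conditions (a) and (b) exclude each other.* Suppose that $M\in\mathcal A_\varepsilon(\mathbf x)$ presents $V$. If $W$ has a nondegenerate $\varepsilon$-form, then $\operatorname{Hom}(V,W)$ is the radical of the alternating form $\omega_M$. Hence
$$\dim\operatorname{Hom}(V,W)\equiv\sum_i\dim W(x_i)\pmod2.\tag{1}$$
This applies to $W=V\oplus\nabla V$, which has the same dimension vector as $Z$. On the other hand, the almost split property gives an exact sequence
$$0\to\operatorname{Hom}(V,\nabla V)\to\operatorname{Hom}(V,Z)\to\operatorname{rad}\operatorname{End}V\to0.$$
So $\dim\operatorname{Hom}(V,Z)=\dim\operatorname{Hom}(V,V\oplus\nabla V)-1$. Therefore $Z$ violates (1), and (b) fails.

*A reformulation of (a).* Since $V^\dagger\cong V$, we can choose a minimal presentation $M\in Mat(\sigma\mathbf x,\mathbf x)$ of $V$. Put $\Gamma=Mat(\mathbf x,\mathbf x)$ and
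$$\mathcal N=M^*\Gamma\cap\Gamma^*M .$$
An element $N=M^*g=g'M$ of $\mathcal N$ determines $g$ and $g'$, because minimal presentations are injective. It induces a homomorphism $\bar g:V^\dagger\to V$, and every homomorphism arises in this way. By minimality, $\bar g$ is an isomorphism if and only if $g$ and $g'$ are invertible.

Since $\operatorname{End}V$ is local, the elements inducing non-isomorphisms form a hyperplane $\mathcal N_0\subset\mathcal N$. Both spaces are stable under $*$. We claim that
$$\text{(a) holds}\iff\mathcal A_\varepsilon\cap\mathcal N\not\subset\mathcal N_0.\tag{2}$$
Indeed, every element of $\mathcal N\setminus\mathcal N_0$ is a minimal presentation of $V$. Conversely, by lemma 1.2(i), an alternating minimal presentation is congruent to an alternating matrix $g'M$ with $g'$ invertible. This matrix equals $-\varepsilon M^*g'^*$, so it lies in $\mathcal N\setminus\mathcal N_0$.

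Suppose that $\operatorname{char}\mathbb K\ne2$. Then $*$ acts on the line $\mathcal N/\mathcal N_0$ by a sign $\eta$. By (2), condition (a) holds exactly when $\varepsilon=-\eta$. This proves the last assertion of the theorem.

*If (a) fails, then (b) holds.* By (2), there is a linear function $\mu$ on $Mat(\sigma\mathbf x,\mathbf x)$ which vanishes on $\mathcal A_\varepsilon+\mathcal N_0$ but not on $\mathcal N$. Regard the elements of $P=P_{\mathbf x}$ as rows, and put
$$s(u,u')=\mu(u^*u').$$
Since $\mu$ vanishes on $\mathcal A_\varepsilon$, lemma 1.2(i) shows that $s$ is an $\varepsilon$-form on $P$.

Let $K=P_{\sigma\mathbf x}M$ be the kernel of $P\to V$. The matrices $M^*p^*p'M$, with $p,p'\in P_{\sigma\mathbf x}$, lie in $\mathcal N$ and induce the zero homomorphism. So $s(K,K)=0$, and $h(k)=s(k,\cdot)$ defines a module map $h:K\to\nabla V$. Form the pushout
$$Z'=(P\oplus\nabla V)/\{(k,-h(k)):k\in K\}.$$
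The $\varepsilon$-form $s(u,u')+\phi(u')+\varepsilon\phi'(u)$ on $P\oplus\nabla V$ has every $(k,-h(k))$ in its radical, so it descends to $Z'$. There the submodule $\nabla V$ is isotropic and pairs perfectly with $Z'/\nabla V=V$. Hence the form on $Z'$ is nondegenerate.

It remains to identify $Z'$. The map obtained by applying $\operatorname{Hom}(-,\nabla V)$ to $M$ is dual to the map obtained by applying $\operatorname{Hom}(-,V)$ to $M^*$. This gives the Auslander–Reiten isomorphism
$$\operatorname{Ext}^1(V,\nabla V)\cong\operatorname{Hom}(V^\dagger,V)^*.$$
Since $h(pM)(u)=\mu(M^*p^*u)$, the class of $Z'$ is the function $\bar g\mapsto\mu(M^*g)$. It is nonzero and vanishes on non-isomorphisms. So it spans the socle of $\operatorname{Ext}^1(V,\nabla V)$ over $\operatorname{End}(\nabla V)$, and the sequence is almost split. Thus $Z'\cong Z$. $\square$

**Remark 3.1.** In characteristic 2 it can happen that $Z$ is neither orthogonal nor symplectic. Take the square with arrows $a:1\to2$, $a':1\to\sigma2$ and their images under $\sigma$, and put $p=\sigma(a')a$. The $1\times1$ matrix $p+p^*$ is $\varepsilon$-alternating for both signs, so theorem 1.4 excludes both structures on $Z$. This is why condition (ii) of theorem 2 is phrased negatively.

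### 3.2 End of the proof of theorem 2

By theorem 1, it suffices to express each nonzero $pf_M$ in terms of the stated generators. We split $M$ by the usual argument for additive categories with duality (compare [QSS]).

The maps between finitely generated projective modules form a Krull–Schmidt category with the duality $*$. Its indecomposable objects are the minimal presentations of indecomposable nonprojective modules, together with
$$P_x\xrightarrow{1}P_x,\qquad0\to P_x,\qquad P_x\to0 .$$
The equality $M^*=-\varepsilon M$ gives an isomorphism $\theta$ from $M$ to its dual, with $\theta^*=\pm\theta$.

Decompose $M=\bigoplus M_i$ into indecomposables. Some component $M_j\to M_i^*$ of $\theta$ is an isomorphism. If we can take $i=j$, put $Y=M_i$. Otherwise put $Y=M_i\oplus M_j$. In both cases the restriction of $\theta$ to $Y$ is invertible modulo the radical of the category, hence invertible. So $M$ is the direct sum of $Y$ and its orthogonal complement.

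A basis of $P_{\sigma\mathbf x}$ adapted to this decomposition gives an invertible $g$ such that $g^*Mg$ is block diagonal, with first block isomorphic to $Y$. Both blocks are alternating, by lemma 1.2. Moreover $pf_{g^*Mg}=\det g(W)\,pf_M$, and $\det g(W)$ is a unit of $\mathbb K[X]$, hence a constant. By induction we are left with two cases.

*Case 1: $M\cong N\oplus N^*$ with $N$ indecomposable.* As $pf_M\ne0$, the matrix $N(W)$ is square. Its adjoint is $N^*(W)$, so $pf_M^2$ is a scalar multiple of $(\det N(W))^2$. Hence $pf_M$ is a scalar multiple of $\det N(W)$. This is either a constant or a generator of type (i).

*Case 2: $M$ is indecomposable.* Either $M$ is invertible and $pf_M$ is constant, or $M$ is an alternating minimal presentation of an indecomposable $V\cong V^\dagger$. In the second case $pf_M=pf^V$ is a generator of type (ii), by theorem 1.4.

Conversely, theorem 1.4 shows that all the square roots in (ii) exist. It also gives the last assertion of theorem 2. $\square$

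## 4. Semi-invariants for quadratic forms

Suppose that each fixed vertex carries a quadratic form $q$, and that $SO(q)$ is the smooth connected special orthogonal group. In characteristic 2, theorems 1 and 2 fail in this setting already for $\circ\to\bullet\to\circ$ with $\beta=(1,2l,1)$. Indeed, a representation is a vector $v$, and $q(v)$ is a semi-invariant. All the $c^V$ and $pf_M$, however, are invariant under the symplectic group of $b$, and so they are constant.

### 4.1 Spinor traces

The spinor module is $\Sigma=\Lambda\mathbb Z^l$. The vector $(x,y,z)$ acts on it by $x\wedge+\,\iota_y+z(-1)^{\deg}$, and the square of this operator is $q(x,y,z)$. For $n$ even, we define $t_I$ using the even part of $\Sigma$. The traces $t_I$ and $tr_I$ have integer coefficients. They are $SO(q)$-invariant, because $SO(q)$ acts through conjugation by the even Clifford group.

Let $\operatorname{Pf}_I$ be the Pfaffian of the alternating matrix with entries $b(v_i,v_j)$ above the diagonal, for $i,j\in I$. Over $\mathbb Q$, Wick's formula reads
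$$v_{i_1}\cdots v_{i_r}=\sum_{J\subset I}\pm\,2^{-|I\setminus J|/2}\operatorname{Pf}_{I\setminus J}\,v_{[J]},$$
where $v_{[J]}$ is the antisymmetrized product and $|I\setminus J|$ is even. The trace of $v_{[J]}$, and for $n$ even its supertrace, are alternating invariants, so they vanish unless $|J|$ is $0$ or $n$. For $|J|=n$, the trace ($n$ odd) or the supertrace ($n$ even) is $\pm\det_J$, the determinant of the vectors indexed by $J$. Put
$$g_I=2^{\,l-|I|/2}\operatorname{Pf}_I,\qquad h_I=2^{-(|I|-n)/2}\sum_{J\subset I,\ |J|=n}\pm\det\nolimits_J\,\operatorname{Pf}_{I\setminus J},$$
where Pfaffians of odd size are zero and the signs are shuffle signs. Then
$$tr_I=g_I,\quad t_I=\tfrac12(g_I\pm h_I)\quad(n\text{ even}),\qquad t_I=tr_I=g_I\pm h_I\quad(n\text{ odd}).\tag{3}$$
Up to sign and the action of a reflection, these are the invariants of [DF2].

By (3), $t_I$ is an integral polynomial in the $b(v_i,v_j)$ for $|I|<n$. The same holds for $tr_I$ when $|I|\le n$ is even. For $n$ even and $I$ nonempty, $tr_I$ is the sum of the half-spinor traces of $v_{i_1}\cdots v_{i_r}$ and of its cyclic shift.

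By lemma A.5, it suffices to prove theorem 3 over $\mathbb K$. In characteristic different from 2, the $O(q)$-invariants are generated by the scalar products, and the $SO(q)$-invariants are generated over them, as a module, by $1$ and the $\det_J$ [DP]. In this case theorem 3 follows from (3) with $|I|=n$. **From now on $\operatorname{char}\mathbb K=2$**, and we write $L$ for $L\otimes\mathbb K$.

For a space $E$ with basis $u_1,\dots,u_m$, define:

- $T(E)=\mathbb K[\operatorname{Hom}(E,L)]^{SO(q)}$, the ring to be determined;
- $\mathcal P(E)$, the coordinate ring of the space of quadratic forms on $E$, a polynomial ring in the $q(u_i)$ and the $b(u_i,u_j)$ with $i<j$;
- $\mathcal B(E)=S(\Lambda^2E)$, its subring generated by the $b(u_i,u_j)$;
- $C(E)$, the Clifford algebra over $\mathcal P(E)$ of the generic quadratic form, with basis the ordered products $u_I$.

These are polynomial functors of $E$ in each degree. There is a natural ring map $\mathcal P(E)\to T(E)$, and there are natural $\mathcal P(E)$-linear maps $tr,t:C(E)\to T(E)$.

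Setting vectors equal to zero reduces theorem 3 to the case $m\ge n$. Write $E=E_0\oplus E_1$ with $E_0=\langle u_1,\dots,u_n\rangle$.

### 4.2 The case of $n$ vectors

The following lemma is essentially in [DF1]; we include a proof.

**Lemma 4.1.** *The $O(q)$-invariants of $n$ vectors form the ring $\mathcal P(E_0)$. Moreover $T(E_0)=\mathcal P(E_0)\oplus\mathcal P(E_0)\,t_0$, where $t_0=t_{\{1,\dots,n\}}$.*

*Proof.* Every quadratic form on $E_0$ is a pullback of $q$. The nondegenerate ones form the homogeneous space $GL_n/O(q)$. So an $O(q)$-invariant is a rational function on the space of forms whose pullback is regular. In lowest terms, its numerator vanishes wherever its denominator does, so it is a polynomial.

Let $n$ be odd. Then $O(q)=\mu_2\times SO(q)$ and $t_0=\det$. Elements of $T(E_0)$ of even degree are $O(q)$-invariant. An element of odd degree vanishes on tuples in the hyperplane $z=0$, by invariance under $(x,y)\mapsto(cx,c^{-1}y)$. The translates of these tuples are dense in $\{\det=0\}$. So the element is $\det$ times an invariant of even degree.

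Let $n$ be even, and let a bar denote the action of a reflection. By (3), $t_0+\bar t_0=\operatorname{Pf}_{\{1,\dots,n\}}=\det$. A general linearly dependent tuple lies in a hyperplane $e^\perp$ with $q(e)\ne0$, and so it is fixed by a reflection. Hence every $f\in T(E_0)$ satisfies $f+\bar f=p\det$, where $p$ is $O(q)$-invariant. Then $f+pt_0$ is $O(q)$-invariant. The sum is direct because $t_0\ne\bar t_0$. $\square$

### 4.3 A vanishing lemma

We use the notation of A.4. Thus $H^i(N)$ is the cohomology of the bundle attached to a $GL(E_0)$-module $N$ on the Grassmannian of $n$-dimensional quotients of $E$. For a polynomial functor $F$ there is a natural map $\rho:F(E)\to H^0(F(E_0))$. All filtrations are taken degree by degree.

Let $S(E)^{(1)}\subset S(E)$ be the subalgebra of squares. We call a $GL(E_0)$-module *admissible* if it has a filtration whose factors are homogeneous components of modules $S_\lambda E_0\otimes S(E_0)^{(1)}$, with $\lambda$ a partition. By A.1, the tensor product of a good polynomial module with $S(E_0)^{(1)}$ is admissible.

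**Lemma 4.2.**

*(i) If $\lambda$ has at most $n-2$ rows and $F=S_\lambda\otimes S^{(1)}$, then $\rho$ is bijective and $H^i(F(E_0))=0$ for $i>0$.*

*(ii) If $N$ is admissible, then $H^i(N)=0$ for $i>0$.*

*Proof.* (i) We use the resolution, familiar from [FLS],
$$0\to S(E)^{(1)}\to S(E)\to S(E)\otimes S^1E\to S(E)\otimes S^2E\to\cdots,$$
with differential $\sum\partial/\partial u_i\otimes u_i$. It is exact, since it comes from the tensor product of the one-variable complexes $\mathbb K[u]\xrightarrow{\partial}\mathbb K[u]\xrightarrow{\partial}\cdots$, whose only cohomology is $\mathbb K[u^2]$ in degree zero.

Tensor this resolution with $S_\lambda E$. By A.1 and Pieri's rule, each term after the first is good, and its factors have at most $n$ rows. By A.4, the corresponding resolution for $E_0$ is acyclic, and $\rho$ identifies the resolution for $E$ with its complex of global sections. This proves (i).

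(ii) We use descending induction on $i$, starting above the dimension of the Grassmannian. Let $i\ge1$, and assume that $H^{i+1}$ vanishes on admissible modules. We must treat $S_\lambda E_0\otimes S(E_0)^{(1)}$. By (i), we may assume that $\lambda$ has exactly $j$ rows, with $j\in\{n-1,n\}$. Write $\lambda=\mu+(1^j)$.

Filter $S(E_0)$ by the number of odd exponents in a monomial. This filtration is $GL(E_0)$-stable, with factors $\Lambda^kE_0\otimes S(E_0)^{(1)}$ for $0\le k\le n$. Let $S'$ be the part of $S(E_0)$ in degrees congruent to $j$ modulo 2. Because $j\ge n-1$, the top factor of $S'$ is the one with $k=j$. We obtain surjections
$$S_\mu E_0\otimes S'\to S_\mu E_0\otimes\Lambda^jE_0\otimes S(E_0)^{(1)}\to S_\lambda E_0\otimes S(E_0)^{(1)}.$$
The second comes from the top quotient in a good filtration of $S_\mu E_0\otimes\Lambda^jE_0$. Both kernels are admissible, so the composite is surjective on $H^i$. Its source is good and polynomial, so its $H^i$ vanishes by A.4. $\square$

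### 4.4 End of the proof of theorem 3

We first record three filtrations.

**(F1)** The ring $\mathcal P(E)$ is free over $\mathcal B(E)$. Filtering by the degree in the $q(u_i)$ gives the associated graded module $\mathcal B(E)\otimes S(E)^{(1)}$, because $q(\sum c_iu_i)\equiv\sum c_i^2q(u_i)$ modulo $\mathcal B(E)$. Hence $\mathcal P(E_0)\otimes_{\mathcal B(E_0)}N$ is admissible for every equivariant $\mathcal B(E_0)$-module $N$ which is good and polynomial.

**(F2)** Let $C_j\subset C(E_0)$ be the $\mathcal P(E_0)$-span of the $u_I$ with $|I|\le j$ and $|I|\equiv j\pmod 2$. Then $C_j/C_{j-2}\cong\mathcal P(E_0)\otimes\Lambda^jE_0$. So every $C_j$ is admissible.

**(F3)** In $C(E)$ we have $u_i^2=q(u_i)$ and $uu'-u'u=b(u,u')$. So the monomials $u_1^{a_1}\cdots u_m^{a_m}$ form a basis over $\mathcal B(E)$. Filtering by their degree gives the associated graded module $\mathcal B(E)\otimes S(E)$. Hence $C(E)$ is good, and by A.4 the map $\rho:C(E)\to H^0(C(E_0))$ is surjective. The same holds for its even and odd parts.

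Let $\mathcal J(E)\subset\mathcal B(E)$ be the ideal generated by the Pfaffians of size $2l$. Below, a functor written without an argument is evaluated on $E_0$.

**Lemma 4.3.** *The following natural maps are surjective:*

*(i) $C(E)\to H^0(T/\mathcal P)$, induced by $t$;*

*(ii) $\mathcal P(E)\to H^0(\mathcal P/\mathcal J\mathcal P)$;*

*(iii) $C(E)^{\rm even}\to H^0(\mathcal J\mathcal P)$, induced by $tr$.*

*Proof.* (i) By (3) and lemma 4.1, the sequence
$$0\to C_{n-2}\to C_n\xrightarrow{\,t\,}T/\mathcal P\to0$$
is exact. By (F2) and lemma 4.2(ii), it stays exact on global sections. Since $C_n$ is the even or the odd part of $C(E_0)$, the assertion follows from (F3).

(ii) By A.2, the module $\mathcal B(E)/\mathcal J(E)$ is good, and its factors have at most $2l-2\le n-2$ rows. By (F1) and lemma 4.2(i), $\rho$ is bijective for the functor $\mathcal P/\mathcal J\mathcal P$.

(iii) The even part of $C(E_0)$ is $C_{2l}$. Reducing (3) modulo 2 shows that $tr$ vanishes on $C_{2l-2}$ and sends $u_I$ to $\operatorname{Pf}_I$ when $|I|=2l$. On $C_{2l}/C_{2l-2}$ it is therefore obtained, by extension of scalars to $\mathcal P$, from the map
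$$\psi:\mathcal B\otimes\Lambda^{2l}E_0\to\mathcal J,\qquad u_I\mapsto\operatorname{Pf}_I .$$
Both sides are good. The highest weight vectors of $\mathcal J$ are the multiples of those monomials in the leading Pfaffians which are divisible by $\operatorname{Pf}_{\{1,\dots,2l\}}$. They lift to highest weight vectors of the source, so $\ker\psi$ is good by lemma A.3.

By (F1) and (F2), the surjection $tr:C_{2l}\to\mathcal J\mathcal P$ has admissible kernel. Now apply lemma 4.2(ii) and (F3). $\square$

The map $\rho:T(E)\to H^0(T)$ is injective, because every linear map $E\to L$ factors through an $n$-dimensional quotient of $E$. Let $f\in T(E)$. We modify $f$ in three steps, using the three parts of lemma 4.3.

1. Subtracting an element of $t(C(E))$, we may assume that $\rho(f)\in H^0(\mathcal P)$.
2. Subtracting an element coming from $\mathcal P(E)$, we may assume that $\rho(f)\in H^0(\mathcal J\mathcal P)$.
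3. Subtracting an element of $tr(C(E)^{\rm even})$, we obtain $\rho(f)=0$, and so $f=0$.

If $f$ is $O(q)$-invariant, the first step is not needed, by lemma 4.1. Finally, $C(E)$ is spanned over $\mathcal P(E)$ by the $u_I$. Together with the remarks following (3), this proves both parts of theorem 3. $\square$

**Corollary 4.4.**

*(i) Let $n\ge3$. Over $\mathbb Z$, or over $\mathbb K$ of characteristic 2, the $q(v_i)$, the $b(v_i,v_j)$ with $i<j$, and the nonzero $t_I$ with $|I|\ge n$ form a minimal system of generators of the algebra of $SO(q)$-invariants.*

*(ii) Let $Q$ have no oriented cycles, let $\beta\le1$ outside $Q_0^\sigma$, and put quadratic forms at the fixed vertices. The ring of semi-invariants is generated by the invariants of theorem 3(i) for the vectors entering each fixed vertex of dimension at least 2, and by the coordinates of the remaining orbits of arrows.*

*Proof.* (i) These generators have distinct multidegrees. The quadratic ones have minimal degree, and the $t_I$ are indecomposable by [DF2, Theorems 4 and 7 and their corollaries].

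(ii) No arrow joins two fixed vertices, since it would form an oriented cycle with its image under $\sigma$. So the representation space is a product of spaces $L^m$, one for each nontrivial factor $SO(q)$ of the group, and of a space with trivial action. $\square$

## Appendix A. Representations of $GL$ and invariant theory

A module for a product $G$ of general and special linear groups is *good* if it has a filtration by induced modules. For polynomial representations of $GL(E)$ these are the Schur modules $S_\lambda E$.

**A.1** ([J, II.4]). Exterior and symmetric powers of the standard module are good. Tensor products of good modules are good, and goodness is preserved by restriction from $GL$ to $SL$. If $N$ is good, then $H^i(G,N)=0$ for $i>0$. The multiplicities of its factors, and in particular $\dim N^G$, are determined by its character as in characteristic zero.

**A.2** ([ABW], [Bo], [DP]). The algebras $S(U\otimes U')$, $S(S^2U)$ and $S(\Lambda^2U)$ are good. Their factors are respectively $S_\lambda U\otimes S_\lambda U'$, $S_{2\lambda}U$ and $S_{(2\lambda)'}U$, each occurring once. Their highest weight vectors are the multiples of the monomials in the leading principal minors, or in the leading principal Pfaffians in the last case. The ideal of Pfaffians of size $2l$ is good. So is the quotient by it, whose factors are those with at most $2l-2$ rows.

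**Lemma A.3.** *A map of finite dimensional good modules which is surjective on highest weight vectors is surjective, and its kernel is good.*

*Proof.* Refine the dominance order to a total order. Filter each module by the largest submodules whose composition factors have highest weight at most $\lambda$. This filtration is functorial. For a good module, its $\lambda$-th factor is the induced module of weight $\lambda$ tensored with the space of highest weight vectors of weight $\lambda$ [J, II.4.16]. So the map is a split surjection on each factor. $\square$

**A.4.** Let $E=E_0\oplus E_1$ with $\dim E_0=n$. A $GL(E_0)$-module $N$ defines a homogeneous bundle on the Grassmannian of $n$-dimensional quotients of $E$, with $E_0$ giving the tautological quotient bundle. We denote its cohomology by $H^i(N)$.

For a polynomial $GL(E)$-module $M$, let $M_0$ be the quotient by the weight spaces involving $E_1$. The functor $M\mapsto M_0$ is exact, and $F(E)_0=F(E_0)$ for a polynomial functor $F$. Frobenius reciprocity gives a natural map $\rho:M\to H^0(M_0)$.

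By Kempf's vanishing theorem [J, II.4.5], we have $H^i(S_\lambda E_0)=0$ for $i>0$. Moreover $\rho:S_\lambda E\to H^0(S_\lambda E_0)$ is bijective if $\lambda$ has at most $n$ rows, while $S_\lambda E_0=0$ otherwise. Consequently:

- good polynomial $GL(E_0)$-modules have no higher cohomology;
- $\rho$ is surjective for every good polynomial $GL(E)$-module $M$, and bijective if all factors of $M$ have at most $n$ rows.

The last lemma is a standard argument; compare [Dk] and [Do, Section 5].

**Lemma A.5.** *Let $G$ be a flat affine group scheme over $\mathbb Z$, and let $M$ be a $G$-module which is free of finite rank. Let $M'\subset M^G$ be a subgroup whose image spans $(M\otimes\mathbb K)^G$ for every algebraically closed field $\mathbb K$. Then $M'=M^G$, and $(M\otimes R)^G=M'\otimes R$ for every commutative ring $R$.*

*Proof.* The invariants are the kernel of the map $M\to M\otimes\mathbb Z[G]$ which sends $v$ to its coaction minus $v\otimes1$. The target is torsion free, so $M^G$ is a direct summand of $M$. Hence $M^G\otimes\mathbb K$ embeds in $(M\otimes\mathbb K)^G$, and the hypothesis gives $(M^G/M')\otimes\mathbb K=0$ for all $\mathbb K$. So $M'=M^G$.

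The hypothesis also shows that the injection $M/M'\to M\otimes\mathbb Z[G]$ stays injective modulo every prime. Its cokernel is therefore torsion free, hence flat, and the map stays injective after every base change. $\square$
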